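\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Bt}{\widetilde{B}}

\begin{document}
\title{Mad subalgebras beyond dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

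\begin{abstract}
Berest and Wilson proved that the spectrum of a maximal abelian ad-nilpotent
(mad) subalgebra of a domain Morita equivalent to the first Weyl algebra is an
affine line with cusps. We show that multiple points are absent for every
simple domain, and we extend the whole theorem to the second Weyl algebra: the
finitely generated mad subalgebras of the domains in its Morita class are
exactly the coordinate rings of the Cohen--Macaulay surfaces with bijective
normalization $\A^2$. For all higher Weyl algebras the analogous statement is
false, and we prove a substitute. We also show that the set of mad subalgebras
is a Morita invariant of domains of Gelfand--Kirillov dimension less than four,
and that this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\D$ be an algebra over $\CC$. A commutative subalgebra $B\subseteq\D$ is
called \emph{mad} if it is its own centralizer and for each $a\in\D$ there is a
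$k$ such that
\begin{equation}\label{order}
(\ad b_0)\cdots(\ad b_k)(a)=0\quad\text{for all }b_0,\dots,b_k\in B .
\end{equation}
The model is the algebra $\OO(X)$ of functions on an irreducible affine variety
$X$, inside the ring $\D(X)$ of differential operators. We write
$A_n=\D(\A^n)$ for the $n$th Weyl algebra, and we call $X$ \emph{framed} if its
normalization is an affine space and the normalization map is bijective.

Dixmier \cite{D} showed that the mad subalgebras of $A_1$ are polynomial rings
in one variable. For a mad subalgebra $B$ of $\D(X)$, with $X$ a framed curve,
Letzter and Makar-Limanov \cite{LM} showed that $\Spec B$ has normalization
$\A^1$. The main theorem of Berest and Wilson adds that $\Spec B$ has no
multiple points.

\begin{theorem}[\cite{BW}, Theorem 1.3]\label{TBW}
If $B$ is a mad subalgebra of a domain Morita equivalent to $A_1$, then
$\Spec B$ is a framed curve.
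\end{theorem}

Both proofs in \cite{BW} use the Burchnall--Chaundy theory of commuting
ordinary differential operators, and its authors ask whether this can be
avoided. Our first result shows that it can, and that the only property of the
ambient domain needed to exclude multiple points is simplicity. Let
$\overline B$ denote the integral closure of $B$ in its field of fractions.

\begin{theorem}\label{T1}
Let $B$ be a mad subalgebra of any simple domain over $\CC$. Then the
normalization map $\Spec\overline B\to\Spec B$ is bijective.
\end{theorem}

There is no restriction here on dimension, and no finiteness assumption. For
the pair $\OO(X)\subset\D(X)$ with $X$ a curve, the statement is due to Smith
and Stafford \cite{SS}; related results for this pair in higher dimensions are
in \cite{CS}.

We turn next to the full statement of Theorem~\ref{TBW}. In dimension two it
takes the following form.

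\begin{theorem}\label{T2}
Let $B$ be a mad subalgebra of a domain Morita equivalent to $A_2$.
\begin{enumerate}
\item There are algebraically independent $u,v\in\Frac B$ and a nonzero
polynomial $c\in\CC[u,v]$ such that $c\,\CC[u,v]\subseteq B\subseteq\CC[u,v]$.
\item The resulting map $\A^2\to\Spec B$ is surjective, and its fibre over each
closed point is either a point or a connected curve.
\item The algebra $B$ is finitely generated if and only if no fibre is a curve.
In that case $\Spec B$ is a Cohen--Macaulay framed surface.
\end{enumerate}
Conversely, every Cohen--Macaulay framed surface arises in this way.
\end{theorem}

The converse part is known: if $X$ is a Cohen--Macaulay framed variety of
dimension $n$, then $\D(X)$ is Morita equivalent to $A_n$ (see \cite{HS} for
surfaces and \cite[Theorem 1.2]{BN} in general). For the pair
$\OO(X)\subset\D(X)$, the necessity of the Cohen--Macaulay condition goes back
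to Van den Bergh \cite{V}. Curves do occur as fibres, even when the ambient
algebra is the ring of differential operators on a framed surface
(Example~\ref{ex1}).

To treat all dimensions, we use the \emph{complete integral closure}
\[
\Bt:=\{f\in\Frac B:\ b\,\CC[f]\subseteq B\text{ for some nonzero }b\in B\},
\]
which equals $\overline B$ when $B$ is Noetherian. A subalgebra of a
commutative domain is \emph{factorially closed} if it contains all divisors of
its nonzero elements.

\begin{theorem}\label{T3}
Let $B$ be a mad subalgebra of a domain Morita equivalent to $A_n$.
\begin{enumerate}
\item The algebra $\Bt$ has transcendence degree $n$ and is isomorphic to a
factorially closed subalgebra of a polynomial algebra in $2n$ variables. In
particular it is a unique factorization domain whose units are constant.
\item The conductor $\{f\in\Bt: f\Bt\subseteq B\}$ is a nonzero principal ideal
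of $\Bt$.
\item If $n\le2$, then $\Bt$ is a polynomial algebra.
\end{enumerate}
For every $n\ge3$, the algebra $A_n$ has a finitely generated mad subalgebra
whose spectrum is normal and singular.
\end{theorem}

Thus the assertion that finitely generated mad subalgebras of domains Morita
equivalent to $A_n$ have framed spectra is true precisely for $n\le 2$.

Berest and Wilson deduced from their work that all domains Morita equivalent to
$A_1$ have the same space of mad subalgebras \cite[Theorem 1.5]{BW}, and asked
whether a general principle lies behind this. Our last theorem gives the
principle and its range of validity.

\begin{theorem}\label{T4}
A Morita equivalence between two domains of Gelfand--Kirillov dimension less
than $4$ induces a bijection $B\mapsto B'$ between their mad subalgebras,
together with isomorphisms $\Bt\simeq\widetilde{B'}$. On the other hand, there
are two Morita equivalent simple Noetherian domains of Gelfand--Kirillov
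dimension $4$ of which exactly one has a mad subalgebra.
\end{theorem}

One natural statement is not proved here. When the ambient algebra is $A_n$
itself, one expects that $B=\Bt$, so that every mad subalgebra of $A_2$ would
be a polynomial algebra. We show only that this would follow from the equality
$\Pic A_n=\Aut A_n$ (Section~\ref{weyl}). None of the theorems above depends on
that equality.

The proof of Theorem~\ref{T1} rests on the \'etale local nature of differential
bimodules (cf.\ \cite{BB}). For Theorem~\ref{T3} we reduce modulo large primes
and take $p$th powers. Passing in this way to the centre of the Weyl algebra is
an idea of Tsuchimoto \cite{Ts} and of Belov-Kanel and Kontsevich \cite{BK};
Tikaradze \cite{Ti} applied it to Morita equivalences between the rings $\D(X)$
for smooth $X$. The main point in our situation is to identify the resulting
factorially closed algebra with $\Bt$, and to control its conductor in
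characteristic zero. Theorem~\ref{T2} then follows by combining
Theorems~\ref{T1} and~\ref{T3}. The geometric input for Theorem~\ref{T3}(3),
which is essentially due to Miyanishi, is explained in the Appendix. All Morita
equivalences are $\CC$-linear.

\section{Localization at a mad subalgebra}\label{loc}

This section describes a domain after the nonzero elements of a mad subalgebra
have been inverted. The arguments are of a standard kind; for the
one-dimensional case, compare \cite[Section 4]{BW} and \cite{BS}.

Let $B$ be a mad subalgebra of a domain $\D$, and put $K=\Frac B$. The
\emph{order} of a nonzero $a\in\D$ is the least $k$ for which \eqref{order}
holds. Since the elements of $B$ are ad-nilpotent, $B\setminus\{0\}$ is a left
and right Ore set. We denote the localization by $\D_K$. The order filtration
localizes, $K$ is a mad subalgebra of $\D_K$, and
\begin{equation}\label{cap}
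\D\cap K=B .
\end{equation}

\begin{lemma}\label{pbw}
Suppose that $K$ has finite transcendence degree $d$. Then there are
$a_1,\dots,a_r\in\D$ of order one, with $r\le d$, such that the derivations
$\ad a_i$ of $K$ are linearly independent over $K$ and $\gr\D_K$ is the
polynomial algebra over $K$ on the symbols of the $a_i$. Moreover
$\GK\D\ge d+r$.
\end{lemma}

\begin{proof}
If $a$ has order $k$, then $\frac1{k!}[\cdots[a,b_1],\dots,b_k]$ is a symmetric
$K$-valued function of $b_1,\dots,b_k\in K$, and is a derivation in each
variable. This embeds $\gr\D_K$ in $\Sym_K\Der K$ as a graded $K$-subalgebra
stable under contraction with $1$-forms. Let $\mathfrak l$ be its part of
degree one. Suppose that a $1$-form $\lambda$ vanishes on $\mathfrak l$ and that
$g\in\gr\D_K$ has degree $k\ge 1$. Every $(k-1)$-fold contraction of $g$ lies in
$\mathfrak l$, so the contraction of $g$ with $\lambda$ is zero. Hence
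$\gr\D_K=\Sym_K\mathfrak l$. Choose $a_i\in\D$ whose symbols form a basis of
$\mathfrak l$. If $x_1,\dots,x_d\in B$ are algebraically independent, the
ordered monomials $x^\alpha a^\beta$ are linearly independent, which gives the
last assertion.
\end{proof}

In particular the monomials $a^\beta$ form a $K$-basis of $\D_K$, and order is
additive on products.

\begin{lemma}\label{model}
Suppose that the domain $\D$ is Morita equivalent to $A_n$. Then $d=r=n$, and
there is a nonzero $s\in B$ such that $\OO:=B[1/s]$ is finitely generated and
smooth, the $\ad a_i$ form a basis of $\Der\OO$, and
\[
\E:=\D[1/s]=\bigoplus_\beta\OO a^\beta .
\]
\end{lemma}

\begin{proof}
The algebra $\D$ is finitely generated and has Gelfand--Kirillov dimension
$2n$. Being a domain, it is the endomorphism ring of a projective $A_n$-module
of rank one, so it embeds in the quotient division ring of $A_n$. Commutative
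subfields of that division ring have transcendence degree at most $n$ \cite{R}.
Thus $d\le n$.

Let $\OO_0\subset K$ be generated by a transcendence basis $x_j$, the elements
$[a_i,x_j]$, and the coefficients, in the basis $a^\beta$, of the commutators
$[a_i,a_j]$ and of finitely many generators of $\D$. The derivations $\ad a_i$
preserve $\Frac\OO_0$, so after inverting one element we may assume that they
preserve $\OO_0$. Then $\bigoplus\OO_0a^\beta$ is a ring containing $\D$, whence
$B\subseteq\OO_0$. Choose $s$ with $\OO_0\subseteq B[1/s]$. Then
$\OO=\OO_0[1/s]$ is finitely generated and $\E$ has the stated form.

Give the generators of $\OO$ weight one and the $a_i$ a sufficiently large
weight. Reordering a word then does not increase its weight, so
$\GK\E\le d+r$. Therefore $2n\le d+r\le2d\le2n$. The remaining properties hold
after replacing $s$ by a multiple.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

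We shall show that two branches of $\Spec B$ through one point would give rise
to a nonzero proper ideal of $\D$. Let $\D$ be a simple domain, let $B'$ be an
\'etale $B$-algebra, and put $K'=B'\otimes_BK$. This is a finite product of
fields, and it contains $B'$ by flatness.

\begin{lemma}\label{idem}
Every idempotent $\varepsilon$ of $K'$ belongs to $B'$.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of the multiplication $B\otimes B\to B$, and put
$\Lambda_k=(B\otimes B)/I^{k+1}$. The \'etale $\Lambda_k$-algebras
$B'\otimes_B\Lambda_k$ and $\Lambda_k\otimes_BB'$ both reduce to $B'$ modulo the
nilpotent ideal $I/I^{k+1}$. Hence there is a unique isomorphism between them
that reduces to the identity. After inverting $B\setminus\{0\}$, it takes
$\varepsilon\otimes1$ to $1\otimes\varepsilon$, because idempotents lift
uniquely modulo a nilpotent ideal.

If $M$ is a $B$-bimodule in which each element is killed by a power of $I$,
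these isomorphisms give a bijection
\[
\tau_M:B'\otimes_BM\longrightarrow M\otimes_BB',
\]
natural in $M$. By \eqref{order} this applies to $\D$ and to $\D_K$. Identify
$B'\otimes_B\D_K$ with $K'\otimes_K\D_K$, and similarly on the other side. Then
$\tau_{\D_K}(\varepsilon\otimes a)=a\otimes\varepsilon$, and by naturality
$\tau_{\D_K}$ maps the subspace $B'\otimes_B\D$ onto $\D\otimes_BB'$.
Consequently
\[
J:=\{a\in\D:\varepsilon\otimes a\in B'\otimes_B\D\}
 =\{a\in\D:a\otimes\varepsilon\in\D\otimes_BB'\}.
\]
The first description shows that $J$ is a right ideal, and the second that it
is a left ideal. It is nonzero, since it contains every $b\in B$ with
$b\varepsilon\in B'$. As $\D$ is simple, $1\in J$. By flatness and \eqref{cap},
\[
\varepsilon\in(B'\otimes_B\D)\cap(B'\otimes_BK)=B'\otimes_B(\D\cap K)=B'.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{idem}, every \'etale $B$-algebra is a finite product of domains.
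A strict henselization of a local ring $B_{\mathfrak p}$ is a filtered union of
local rings of such algebras, so it is a domain. By \cite[IV.18.8.15]{EGA},
which needs no Noetherian hypothesis, $B_{\mathfrak p}$ is then geometrically
unibranch; in particular its integral closure is local. Thus exactly one prime
of $\overline B$ lies over $\mathfrak p$.
\end{proof}

\section{Reduction modulo $p$}\label{modp}

In this section and the next, $\D$ is a domain Morita equivalent to $A=A_n$,
and $B,s,\OO,\E$ are as in Lemma~\ref{model}. We use $p$th powers to construct
an algebra between $B$ and $\OO$ that is factorially closed in a polynomial
ring.

\subsection{Models over finitely generated rings}
Fix a nonprincipal ultrafilter on the set of primes; ``almost all $p$'' will
always refer to it. Put $k_p=\overline{\mathbb F}_p$. The ultraproduct of the
$k_p$ is algebraically closed, of characteristic zero and of the cardinality of
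the continuum, so we may identify it with $\CC$. The Frobenius maps induce an
automorphism $F$ of $\CC$. The inclusion of a finitely generated subring
$R\subset\CC$ is induced by homomorphisms $R\to k_p$, which are defined and
unique for almost all $p$. A subscript $p$ denotes base change along these
homomorphisms.

Write $\D=eM_m(A)e$ with $e$ a full idempotent. Choose $R$ so that $e$ is a full
idempotent of $M_m(A_R)$, where $A_R$ is the Weyl algebra over $R$. Then
$\D_R:=eM_m(A_R)e$ is a finitely generated Noetherian $R$-algebra. After
enlarging $R$, there is a smooth $R$-form $\OO_R\subset\OO$ with geometrically
integral fibres such that the $\ad a_i$ form a basis of $\Der_R\OO_R$, such that
$s\in\D_R$, and such that
\[
\E_R:=\bigoplus_\beta\OO_Ra^\beta=\bigcup_j s^{-j}\D_R .
\]
All this persists under further enlargement of $R$, so every $a\in\E$ has
reductions $a_p\in\E_p$ for almost all $p$. The ring $\E_p$ is a domain, and
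order is additive on its products. An element of $\OO_p$ is central in $\E_p$
exactly when all derivations kill it, that is, when it is a $p$th power in
$\OO_p$. The centre of $\D_p$ is identified with the centre
\[
Z_p=k_p[X_1,\dots,X_{2n}]
\]
of the Weyl algebra over $k_p$, the $X_i$ being the $p$th powers of the
standard generators. As a direct summand of a matrix ring over that Weyl
algebra, $\D_p$ is a projective $Z_p$-module.

We use generic freeness in the following form. \emph{A finitely generated right
module $M$ over a polynomial ring $\D_R[t_1,\dots,t_j]$ becomes projective over
$R$ after one nonzero element of $R$ is inverted.} Indeed, $M$ is an $R$-direct
summand of $M\otimes_{\D_R}eM_m(A_R)$. The latter is finitely generated over
$A_R[t_1,\dots,t_j]$, and the commutative theorem applies to the graded module
associated with a good filtration.

\begin{lemma}\label{free}
Let $f\in\OO_R$, and let $N=R[f]\D_R\subseteq\E_R$. Then $\E_R/N$ becomes
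projective over $R$ after one nonzero element of $R$ is inverted.
\end{lemma}

\begin{proof}
Let $t$ act on $N$ by left multiplication by $f$. Then $N$ is a cyclic right
$\D_R[t]$-module, and $sN$ is a submodule because $s$ commutes with $f$. The
submodules $s^{-j}N/N$ exhaust $\E_R/N$, and their successive quotients are all
isomorphic to $N/sN$. Apply generic freeness to $N/sN$.
\end{proof}

Taking $f=0$, we may assume from now on that $\E_R/\D_R$ is projective. Then
$\D_p\subseteq\E_p$,
\begin{equation}\label{sat}
\D\cap\E_R=\D_R,
\end{equation}
and, for $a\in\E$,
\begin{equation}\label{lift}
a\in\D\iff a_p\in\D_p\ \text{ for almost all }p .
\end{equation}

\subsection{The $p$th power map}
Define
\[
B^\sharp:=\{f\in\OO: (f_p)^p\in\D_p\text{ for almost all }p\}.
\]
This is a subalgebra of $\OO$ containing $B$. For $f\in B^\sharp$, the element
$(f_p)^p$ is central in $\D_p$, so it is a polynomial $\varphi_p(f)\in Z_p$.

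The degrees of these polynomials are bounded independently of $p$. Suppose
first that $f\in B$, and that the matrix entries of $f$ have total degree at
most $\delta$ in the standard generators of $A$. The entries of
$(f_p)^p=\varphi_p(f)e_p$ then have degree at most $p\delta$. Since degree is
additive on products, $\varphi_p(f)$ has degree at most $\delta$ in the $X_i$.
In general $s^jf\in B$ for some $j$, and $\varphi_p(f)$ divides
$\varphi_p(s^jf)$.

Passing to the ultraproduct, we obtain an injective ring homomorphism
\[
\varphi:B^\sharp\longrightarrow\PP:=\CC[X_1,\dots,X_{2n}]
\]
which acts on scalars by $F$. Its image is a $\CC$-subalgebra of $\PP$.

\begin{proposition}\label{fc}
The algebra $\varphi(B^\sharp)$ is factorially closed in $\PP$.
\end{proposition}

\begin{proof}
Suppose that $gh=\varphi(f)\neq0$ with $g,h\in\PP$. For almost all $p$ we have
$g_ph_p=(f_p)^p$ in $\E_p$, so $g_p$ has order zero. As it is also central,
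$g_p=(w_p)^p$ for some $w_p\in\OO_p$. We must show that the $w_p$ are the
reductions of a single element of $\OO$.

Choose algebraically independent $x_1,\dots,x_n\in B$. The $n+1$ polynomials
$g_p$, $\varphi_p(x_1),\dots,\varphi_p(x_n)$ lie in $\OO_p$, so they are
algebraically dependent over the perfect field $k_p$. Their Jacobian matrix
with respect to the $X_i$ therefore has rank at most $n$. The same then holds
for $g,\varphi(x_1),\dots,\varphi(x_n)$, which are consequently algebraically
dependent over $\CC$. The $\varphi(x_i)$ are independent, so there is a nonzero
$H\in B[T]$ with $(\varphi H)(g)=0$. Reducing and extracting $p$th roots gives
$H_p(w_p)=0$ for almost all $p$.

On factoring $H$ and clearing denominators, we obtain a polynomial
$G\in\OO[T]$, irreducible over $K$, with $G_p(w_p)=0$ for almost all $p$. By the
Bertini--Noether theorem (geometric integrality of the generic fibre spreads to
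an open set of fibres \cite[IV.9.7.7]{EGA}), $G_p$ is irreducible over
$\Frac\OO_p$, and of the same degree as $G$, for almost all $p$. Hence
$G=\alpha T-\beta$, and $\alpha_p$ divides $\beta_p$ for almost all $p$. Generic
freeness of $\OO_R/\alpha\OO_R$ now shows that $w:=\beta/\alpha$ lies in $\OO$.
Thus $w\in B^\sharp$ and $\varphi(w)=g$.
\end{proof}

Composing $\varphi$ with the action of $F^{-1}$ on coefficients, we get a
$\CC$-algebra isomorphism of $B^\sharp$ onto a factorially closed subalgebra of
$\PP$. In particular $B^\sharp$ is a unique factorization domain, and $\varphi$
takes coprime elements to coprime polynomials.

\section{Proof of Theorem~\ref{T3}}

We now identify $B^\sharp$ with $\Bt$ and determine the conductor. In
characteristic $p$, an element of $B^\sharp$ is integral of degree $p$ over the
centre. The next proof turns this into a bound independent of $p$.

\begin{proposition}\label{sharp}
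We have $B^\sharp=\Bt$. More precisely, for each $f\in B^\sharp$ there is a $j$
such that $s^j\CC[f]\subseteq B$.
\end{proposition}

\begin{proof}
Let $f\in B^\sharp$, and take $R$ with $f\in\OO_R$. Put
\[
N_i=\D_R+f\D_R+\dots+f^i\D_R,\qquad N=\bigcup_iN_i .
\]
Left multiplication by $f$ induces surjections
$N_i/N_{i-1}\to N_{i+1}/N_i$ of cyclic right $\D_R$-modules. Since $\D_R$ is
Noetherian, there is an $i_0\ge1$ such that the quotients $N_i/N_{i-1}$ with
$i\ge i_0$ are all isomorphic to one module $T$.

By generic freeness and Lemma~\ref{free}, we may assume that $T$ and $\E_R/N$
are projective over $R$. Then $\E_R/N_i$ is projective for \emph{all}
$i\ge i_0-1$. It follows that, for almost all $p$ and all $i\ge i_0$
simultaneously,
\[
T\otimes_Rk_p\;\simeq\;
\sum_{l\le i}(f_p)^l\D_p\Big/\sum_{l<i}(f_p)^l\D_p ,
\]
the sums being taken in $\E_p$. For $i=p$ the right side is zero, by the
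definition of $B^\sharp$. As $T$ is projective, we conclude that $T=0$. Thus
$\CC[f]\D$ is a finitely generated right $\D$-module, and so lies in $s^{-j}\D$
for some $j$. By \eqref{cap}, $s^j\CC[f]\subseteq B$.

This proves $B^\sharp\subseteq\Bt$. The opposite inclusion holds because
$B^\sharp$ contains $B$ and, being a unique factorization domain, is completely
integrally closed in $K$.
\end{proof}

The following lemma says that $B$ is cut out of $\Bt$ by conditions in
codimension one.

\begin{lemma}\label{pure}
Let $b_1,b_2\in\Bt$ be nonzero and coprime, and let $f\in\Bt$. If $b_1^jf$ and
$b_2^jf$ belong to $B$ for all large $j$, then $f\in B$.
\end{lemma}

\begin{proof}
Take $R$ with $b_1,b_2,f\in\OO_R$. By \eqref{sat}, $b_i^jf\in\D_R$ for all large
$j$. Putting $j=p$, we find that $\varphi_p(b_i)f_p\in\D_p$ for almost all $p$.
The polynomials $\varphi_p(b_1)$ and $\varphi_p(b_2)$ are coprime for almost all
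$p$, since common factors would have bounded degree and would define a common
factor of $\varphi(b_1)$ and $\varphi(b_2)$. Now $\D_p$ is a projective module
over the polynomial ring $Z_p$, and $\E_p$ is torsion-free over $Z_p$. Hence
$f_p\in\D_p$. By \eqref{lift} and \eqref{cap}, $f\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Part (1) follows from Lemma~\ref{model} and Propositions~\ref{fc}
and~\ref{sharp}. Part (3) follows from (1) and Proposition~\ref{miy} in the
Appendix. The final assertion of the theorem is Example~\ref{ex3}. It remains
to prove (2).

We use Nagata's theorem that the intersection of a normal affine domain with a
subfield of its field of fractions (containing $\CC$) is the ring of regular
functions on a quasi-affine variety \cite[Chapter V]{N}, \cite{W}. A factorially
closed subalgebra of $\PP$ is the intersection of $\PP$ with its own field of
fractions. Thus $\Bt=\OO(Y)$, where $Y=\Spec C\setminus V(\mathfrak a)$ for a
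finitely generated subalgebra $C\subseteq\Bt$ and a nonzero ideal
$\mathfrak a\subseteq C$. Applying Proposition~\ref{sharp} to generators of $C$
and multiplying, we get $s^lC\subseteq B$ for some $l$.

No prime element of $\Bt$ divides all of $\mathfrak a$, since it would have no
zeros on $Y$ and so would be a unit. By prime avoidance, $\mathfrak a$ contains
nonzero elements $b_1,b_2$ that are coprime in $\Bt$. If $f\in\Bt$, then
$b_i^jf\in C$ for all large $j$, and therefore $b_i^js^lf\in B$.
Lemma~\ref{pure} gives $s^lf\in B$. Thus the conductor $\mathfrak c$ contains
$s^l$.

Let $c$ be a greatest common divisor of the elements of $\mathfrak c$. Then
$\mathfrak c\subseteq c\Bt$, and by prime avoidance $\mathfrak c$ contains
elements $cb_1,cb_2$ with $b_1,b_2$ nonzero and coprime. For every $f\in\Bt$,
Lemma~\ref{pure} shows that $cf\in B$. Hence $\mathfrak c=c\Bt$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

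We now take $n=2$. By Theorem~\ref{T3}, $\Bt=\CC[u,v]$ and the conductor is
$c\Bt$ with $c\ne0$, which is part (1). The map $\pi:\A^2\to\Spec B$ is an
isomorphism over the open set $c\neq0$. We may suppose that $c$ is not
constant, and we have to study $\pi$ along the reduced curve
$\Gamma=\{c=0\}\subset\A^2$.

Call a component of $\Gamma$ \emph{contracted} if all elements of $B$ are
constant on it, and let $\Gamma_0$ be the union of the contracted components.
Form a curve $\Gamma'$ by adding to $\Gamma$, as smooth points, those places at
infinity of the other components at which all elements of $B$ are finite. No
component of $\Gamma'$ is complete, so $\Gamma'$ is affine.

\begin{lemma}\label{sep}
The algebra $B$ separates two distinct points of $\Gamma'$ unless they lie in
the same connected component of $\Gamma_0$. If $\Gamma'=\Gamma$ and $\Gamma_0$
is empty, then $\overline B=\Bt$.
\end{lemma}

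\begin{proof}
A polynomial vanishing on $\Gamma$ has a power in $c\Bt\subseteq B$. Hence
$f\in\CC[u,v]$ is integral over $B$ if and only if its restriction to each
component of $\Gamma$ is integral over the restriction of $B$. By the valuative
description of integral closure, this means that $f$ is constant on each
contracted component and regular on $\Gamma'$. That proves the second
assertion. Since $\Gamma'$ is affine, it also proves the first with
$\overline B$ in place of $B$. By Theorem~\ref{T1}, distinct points of
$\Spec\overline B$ have distinct images in $\Spec B$.
\end{proof}

\begin{lemma}\label{noinf}
We have $\Gamma'=\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $y\in\Gamma'\setminus\Gamma$. By Lemma~\ref{sep}, $B$ separates $y$
from every point of $\Gamma$. We can therefore choose $b\in B$ that vanishes at
$y$ but not identically on any component of $\Gamma$; then $b$ and $c$ are
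coprime. We can also choose $g\in B$ that vanishes at the finitely many zeros
of $b$ on $\Gamma$, but not at $y$. By the Nullstellensatz,
\[
g^j=bf+ch
\]
for some $j$ and some $f,h\in\CC[u,v]$. Both $bf$ and $cf$ belong to $B$, so
$f\in B$ by Lemma~\ref{pure}. But $f=g^j/b$ on $\Gamma$, and this function has a
pole at $y$. That contradicts the definition of $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
An element of $B$ vanishing on $\Gamma$ has a power in $c^2\Bt\subseteq cB$, so
$\pi(\Gamma)$ is dense in the closed subset $c=0$ of $\Spec B$. By
Lemma~\ref{noinf}, each component of $\Gamma$ is either contracted or finite
over $\Spec B$. Thus $\pi(\Gamma)$ is closed, and $\pi$ is surjective. By
Lemma~\ref{sep}, the fibres over closed points are single points or connected
components of $\Gamma_0$. This proves (2).

If $B$ is finitely generated, then $\Bt\simeq c\Bt\subseteq B$ is a finite
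$B$-module, so no fibre is a curve. Conversely, if $\Gamma_0$ is empty, then
$\Bt$ is integral over $B$ by the two lemmas. By the Artin--Tate lemma $B$ is
finitely generated, and $\Spec B$ is a framed surface.

In this case every maximal ideal of $B$ contains nonzero elements $b_1,b_2$
that are coprime in $\Bt$, because $\pi$ is finite. If $b_2x=b_1y$ with
$x,y\in B$, then $x=b_1f$ and $y=b_2f$ for some $f\in\Bt$, and $f\in B$ by
Lemma~\ref{pure}. So $b_1,b_2$ is a regular sequence, and $B$ is
Cohen--Macaulay. This proves (3). For the converse statement, take
$\OO(X)\subset\D(X)$ and use the result of \cite{HS}, \cite{BN} quoted in the
Introduction.
\end{proof}

\section{Examples}

The examples in this section mark the limits of Theorems~\ref{T2}
and~\ref{T3}. They all use one observation. If $\D\subseteq\E$ are domains,
$\OO$ is a mad subalgebra of $\E$, and $\D\cap\OO$ has the same field of
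fractions as $\OO$, then $\D\cap\OO$ is a mad subalgebra of $\D$.

\begin{example}[A contracted line]\label{ex1}
Let $Y=\Spec\CC[x^2,x^3]$, and let
\[
\D=\D(Y\times\A^1)=\D(Y)\otimes\CC[y,\partial_y]\subset\E=A_2[1/x].
\]
The automorphism $\exp\ad(x\partial_y^2/2)$ of $\E$ fixes $x$ and takes $y$ to
$w=y+x\partial_y$, so $\CC[x^{\pm1},w]$ is mad in $\E$. An element
$\sum x^ig_i(w)$ lies in $\D$ if and only if it lies in
$\CC[x^2,x^3]\otimes\CC[y,\partial_y]$. This means that $g_i=0$ for $i<0$ and
\[
g_0'(y)\partial_y+\tfrac12g_0''(y)+g_1(y)=0 ,
\]
that is, $g_0$ is constant and $g_1=0$. Hence $\CC+x^2\CC[x,w]$ is a mad
subalgebra of $\D$. It is not finitely generated.
\end{example}

\begin{example}[A nonstandard plane]\label{ex2}
The automorphism $\exp\ad(-y^3/3x)$ of $A_2[1/x]$ fixes $x$ and takes
$x\partial_y$ to $h=y^2+x\partial_y$. Since $h\equiv y^2$ modulo $x$, we have
$A_2\cap\CC[x^{\pm1},h]=\CC[x,h]$, and this is a mad subalgebra of $A_2$. No
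$a\in A_2$ satisfies $[a,x]=0$ and $[a,h]=1$: setting $x=0$ would give
$[\bar a,y^2]=1$ in $\CC[y,\partial_y]$, which is impossible. So no automorphism
of $A_2$ carries $\CC[x,y]$ onto $\CC[x,h]$. Thus Dixmier's theorem \cite{D}
that all mad subalgebras of $A_1$ are conjugate does not extend to $A_2$.
\end{example}

\begin{example}[A singular normal spectrum]\label{ex3}
In $A_3$, with variables $t,x,y$, put
\[
u=x^2+ty,\qquad\delta=t\partial_x-2x\partial_y,\qquad v=x^3+t\delta .
\]
Where $t\neq0$, the functions $t,u,x$ are coordinates, and $\delta/t$ is the
partial derivative with respect to $x$ in these coordinates. So
$\CC[t^{\pm1},u,\delta]$ is mad in $A_3[1/t]$. The automorphism
$\exp\ad(-x^4/4t^2)$ carries it to $\CC[t^{\pm1},u,v]$. Hence
$B=A_3\cap\CC[t^{\pm1},u,v]$ is mad in $A_3$.

We compute in $\CC[t]\otimes A_2$. Modulo $t$ we have $u\equiv x^2$ and
$v\equiv x^3$, so $w=(u^3-v^2)/t$ lies in $B$; moreover
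$w\equiv x^4(3y+4\partial_y)$. This last element is transcendental over
$\CC(x)$. Therefore the relations among the reductions of $u,v,w$ are generated
by $u^3-v^2$, and an element of $\CC[t,u,v,w]$ that is divisible by $t$ in
$\CC[t]\otimes A_2$ is already divisible by $t$ in $\CC[t,u,v,w]$. It follows
that $B=\CC[t,u,v,w]$. Its spectrum is the hypersurface
\[
tw=u^3-v^2 ,
\]
which is normal and has a singular point. Tensoring with a polynomial ring
gives such an example in $A_n$ for every $n\ge3$.
\end{example}

\section{Proof of Theorem~\ref{T4}}

The idea is to move a progenerator so that it meets the given mad subalgebra,
as is done for ideals of $A_1$ in \cite{St2} and \cite{CH}. This is always
possible in Gelfand--Kirillov dimension less than four, but not in dimension
four.

A domain $\D$ of finite Gelfand--Kirillov dimension has a quotient division
ring $Q$. A domain Morita equivalent to $\D$ has the same dimension, and is of
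the form $\D'=\End_\D P$ for a progenerator $P$ of rank one. We regard $P$ as a
right $\D$-submodule of $Q$. With $P^*=\{q\in Q:qP\subseteq\D\}$ we have
$\D'=PP^*$ and $\D=P^*P$.

\subsection{Dimension less than four}
Let $B$ be a mad subalgebra of $\D$. In Lemma~\ref{pbw} we have
$2r\le d+r<4$, so $r\le1$. Thus $\D_K$ is $K$ or a skew polynomial ring in one
variable over $K$. It is a principal ideal domain with group of units
$K^\times$. Hence $P\D_K=g\D_K$, where $g\in Q$ is unique up to right
multiplication by $K^\times$. Define
\[
B':=\D'\cap gKg^{-1}.
\]
Neither $B'$ nor the isomorphism $f\mapsto gfg^{-1}$ of $K$ onto $gKg^{-1}$
depends on the choice of $g$.

Replacing $P$ by $g^{-1}P$, we may suppose that $g=1$. Since $1\in P\D_K$, there
is a nonzero $s\in B\cap P$. Since $P\subseteq\D_K$ is finitely generated, there
is a nonzero $t\in B\cap P^*$. Then
\[
s\D t\subseteq\D',\qquad t\D's\subseteq\D .
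\]
It follows that $\D'\subseteq\D_K$, $stB\subseteq B'$ and $stB'\subseteq B$. So
$B'$ has field of fractions $K$, it is a mad subalgebra of $\D'$, and
$\widetilde{B'}=\Bt$. Also $\D'_K=\D_K$, and $P^*\D_K=\D_K$ because
$t\in P^*\subseteq\D s^{-1}$. The same construction applied to $B'$ and $P^*$
therefore returns $\D\cap K=B$. By symmetry, $B\mapsto B'$ is a bijection. This
proves the first half of the theorem.

\subsection{Dimension four}
Let $\D=\CC[x^{\pm1},y^{\pm1},\partial_x,\partial_y]$. This simple Noetherian
domain has dimension $4$ and contains the mad subalgebra
$\CC[x^{\pm1},y^{\pm1}]$; put $K=\CC(x,y)$. The elements $\alpha=\partial_x$ and
$\beta=\partial_y+x$ satisfy $[\alpha,\beta]=1$. Hence
$(a,b)\mapsto\alpha a-\beta b$ is a surjection $\D^2\to\D$, and its kernel is
isomorphic to
\[
P:=\alpha\D\cap\beta\D .
\]
So $P$ is a progenerator of rank one. (This way of producing stably free ideals
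is standard; cf.\ \cite{St1}.) The next two lemmas show that $\D'=\End_\D P$ has
no mad subalgebra, which completes the proof of Theorem~\ref{T4}.

\begin{lemma}
The right ideal $P\D_K$ is not principal.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be the symbols of $\alpha,\beta$. The ideal $P$ contains
$\alpha\beta^2=\beta(\beta\alpha+2)$ and
$\beta\alpha^2=\alpha(\alpha\beta-2)$. The symbol of a generator $g$ of $P\D_K$
would divide $\xi\eta^2$ and $\xi^2\eta$, and would be divisible by $\xi$ and by
$\eta$. We could thus normalize it to be $\xi\eta$. Then
$g=\alpha(\beta+h)=\beta(\alpha+h')$ with $h,h'\in K$, so
$1+\alpha h-\beta h'=0$. The terms of order one give $h=h'=0$, a contradiction.
\end{proof}

\begin{lemma}
If $\D'$ has a mad subalgebra, then $P\D_K$ is principal.
\end{lemma}

\begin{proof}
Let $B'$ be such a subalgebra, and put $K'=\Frac B'$. By Lemma~\ref{pbw},
$G=\gr\D'_{K'}$ is a polynomial ring over $K'$. The corresponding order $\nu$
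and symbol $\sigma$ extend to $Q\setminus\{0\}$, with $\sigma$ multiplicative
and taking values in $\Frac G$.

Choose nonzero $l_1\in P$ and $l^*\in P^*$. Then $l_1x^jl^*\in\D'$, so
$\sigma(l_1)\sigma(l^*)\sigma(x)^j\in G$, for all $j\in\mathbb Z$. By unique
factorization, $x':=\sigma(x)$ is a unit of $G$, that is, a nonzero element of
$K'$. Likewise $y':=\sigma(y)\in K'$. The operators
\[
T_x(l)=lx-x'l,\qquad T_y(l)=ly-y'l
\]
therefore preserve $K'P$ and strictly lower $\nu$. Since
$K'Pl^*\subseteq\D'_{K'}$, the function $\nu$ is bounded below on
$K'P\setminus\{0\}$. So $T_x$ and $T_y$ are locally nilpotent on $K'P$, and they
kill any element $l_0$ of least order. Clearing denominators, we may take
$l_0\in P$.

We now have $l_0^{-1}T_x(l)=[l_0^{-1}l,x]$, and similarly for $y$. Hence every
element of $l_0^{-1}P$ is killed by powers of $\ad x$ and of $\ad y$. Embed $Q$
in $K((\partial_x^{-1}))((\partial_y^{-1}))$, where $-\ad x$ and $-\ad y$ act by
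formal differentiation with respect to $\partial_x$ and $\partial_y$. We see
that such elements lie in $\D_K$. Thus $1\in l_0^{-1}P\subseteq\D_K$, and
$P\D_K=l_0\D_K$.
\end{proof}

\section{The Weyl algebra itself}\label{weyl}

Our arguments do not distinguish $A_n$ from the other domains in its Morita
class, in which $B\neq\Bt$ does occur. Here we isolate a property that would
make the distinction. Recall that $\Pic A_n=\Aut A_n$ means that every
invertible $A_n$-bimodule over $\CC$ is free as a right module. For $n=1$ this
is a theorem of Stafford \cite{St2}. For $n\ge2$ it is bound up with the
conjectures of \cite{BK}, and we do not prove it.

\begin{proposition}
If $\Pic A_n=\Aut A_n$, then $B=\Bt$ for every mad subalgebra $B$ of $A_n$.
\end{proposition}

\begin{proof}
Put $A=A_n$, let $c\Bt$ be the conductor, and let $f\in\Bt$. The automorphism
$\theta=\exp\ad f$ of $\E$ fixes $\OO$ pointwise, and
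$\theta^{\pm1}(A)\subseteq\Bt A\Bt$. Hence $c\,\theta(A)c\subseteq A$ and
$cAc\subseteq\theta(A)$. Put $L=\theta(A)cA$ and $L'=Ac\,\theta(A)$. By
simplicity, $L'L=A$ and $LL'=\theta(A)$, so $L$ is an invertible bimodule.

By hypothesis $L=qA$ for some $q$. Then $L'=Aq^{-1}$ and
$\theta(A)=qAq^{-1}$. As $q$ is a unit of $\E$, it lies in $\OO$. The
automorphism $\psi(a)=q^{-1}\theta(a)q$ preserves $A$, and $\psi-1$ lowers
order. So $\log\psi$ is a derivation of $A$ vanishing on $B$. All derivations
of $A$ are inner, whence $\log\psi=\ad b$ with $b\in B$. Evaluating on the $a_i$
of Lemma~\ref{pbw} gives $d(f-b)=dq/q$. An exact form has no residues, so $q$
is constant. Thus $f-b\in\CC$ and $f\in B$.
\end{proof}

\section{Appendix: factorially closed subalgebras}

The following result is essentially contained in Miyanishi's work on
subalgebras of polynomial rings \cite{M2}. For completeness we deduce it from
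three theorems.

\begin{enumerate}
\item[(a)] (Zariski \cite{Z}.) If $K$ is a subfield of $\CC(X_1,\dots,X_N)$ of
transcendence degree at most $2$ over $\CC$, then $K\cap\CC[X_1,\dots,X_N]$ is
finitely generated.
\item[(b)] (Miyanishi--Tsunoda \cite{MT}; see also \cite{M3}.) Suppose that the
smooth locus of a normal affine surface has logarithmic Kodaira dimension
$-\infty$. Then it has a dense open subset isomorphic either to $U\times\A^1$,
with $U$ an affine curve, or to the complement of a finite set in
$(\A^2\setminus\{0\})/G$, with $G\subset\mathrm{GL}_2(\CC)$ a finite group
acting freely on $\A^2\setminus\{0\}$.
\item[(c)] (Miyanishi \cite[Theorem 1]{M1}.) A two-dimensional affine unique
factorization domain over $\CC$ with constant units and a nonzero locally
nilpotent derivation is a polynomial algebra.
\end{enumerate}

\begin{proposition}\label{miy}
A factorially closed subalgebra $C\subseteq\CC[X_1,\dots,X_N]$ of transcendence
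degree $1$ or $2$ is a polynomial algebra.
\end{proposition}

\begin{proof}
The algebra $C$ is a unique factorization domain with constant units, and it is
finitely generated by (a). Put $Y=\Spec C$, and let $\rho:\A^N\to Y$ be the
natural map. If $Y$ is a curve, it is normal and dominated by a line, so it is
$\A^1$. Suppose that $Y$ is a surface. Each maximal ideal of $C$ contains two
coprime elements, and these remain coprime as polynomials. Hence the inverse
image under $\rho$ of a finite set has codimension at least two.

A general plane in $\A^N$ therefore dominates $Y$ and meets the inverse image of
the singular locus in a finite set. Removing finitely many parallel lines from
this plane, we obtain a cylinder that dominates the smooth locus of $Y$. That
locus thus has logarithmic Kodaira dimension $-\infty$. Let $W$ be the open
subset provided by (b).

Suppose that $W=U\times\A^1$. Its complement in $Y$ has pure codimension one, so
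$\OO(U)[t]=C[1/g]$ for some $g\in C$. Being a unit, $g$ lies in $\OO(U)$. For
large $j$, the derivation $g^j\partial/\partial t$ preserves $C$ and is locally
nilpotent, so (c) applies.

In the other case, $\OO(W)=\CC[a,b]^G$ has only constant units. Every curve in
$Y$ is principal, so $Y\setminus W$ is finite and $C=\CC[a,b]^G$. The open set
$\rho^{-1}(W)$ has complement of codimension at least two and is thus simply
connected. Over it, $\rho$ lifts to the \'etale $G$-cover of $W$. This extends
the inclusion of $C$ to a homomorphism $\CC[a,b]\to\CC[X_1,\dots,X_N]$, which is
injective because $\CC[a,b]$ is integral over $C$. A nonzero element integral
over $C$ divides a nonzero element of $C$, and so belongs to $C$. Hence
$C=\CC[a,b]$.
\end{proof}

\begin{thebibliography}{EGA}

\bibitem[BB]{BB}
A. Beilinson and J. Bernstein, \textit{A proof of Jantzen conjectures},
Adv. Soviet Math. \textbf{16} (1993), 1--50.

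\bibitem[BS]{BS}
J. P. Bell and A. Smoktunowicz, \textit{Rings of differential operators on
curves}, arXiv:1101.1123.

\bibitem[BK]{BK}
A. Belov-Kanel and M. Kontsevich, \textit{Automorphisms of the Weyl algebra},
Lett. Math. Phys. \textbf{74} (2005), 181--199.

\bibitem[BN]{BN}
D. Ben-Zvi and T. Nevins, \textit{Cusps and $\D$-modules},
J. Amer. Math. Soc. \textbf{17} (2004), 155--179.

\bibitem[BW]{BW}
Yu. Berest and G. Wilson, \textit{Mad subalgebras of rings of differential
operators on curves}, Adv. Math. \textbf{212} (2007), 163--190;
arXiv:math/0501191.

\bibitem[CH]{CH}
R. C. Cannings and M. P. Holland, \textit{Right ideals of rings of differential
operators}, J. Algebra \textbf{167} (1994), 116--141.

\bibitem[CS]{CS}
M. Chamarie and J. T. Stafford, \textit{When rings of differential operators are
maximal orders}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987),
399--410.

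\bibitem[D]{D}
J. Dixmier, \textit{Sur les alg\`ebres de Weyl},
Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem[EGA]{EGA}
A. Grothendieck and J. Dieudonn\'e, \textit{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, Parts 3 and 4, Publ. Math. IHES \textbf{28} (1966) and
\textbf{32} (1967).

\bibitem[HS]{HS}
R. Hart and S. P. Smith, \textit{Differential operators on some singular
surfaces}, Bull. London Math. Soc. \textbf{19} (1987), 145--148.

\bibitem[LM]{LM}
G. Letzter and L. Makar-Limanov, \textit{Rings of differential operators over
rational affine curves}, Bull. Soc. Math. France \textbf{118} (1990), 193--209.

\bibitem[M1]{M1}
M. Miyanishi, \textit{An algebraic characterization of the affine plane},
J. Math. Kyoto Univ. \textbf{15} (1975), 169--184.

\bibitem[M2]{M2}
M. Miyanishi, \textit{Normal affine subalgebras of a polynomial ring}, in
Algebraic and Topological Theories, Kinokuniya, Tokyo, 1986, pp.\ 37--51.

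\bibitem[M3]{M3}
M. Miyanishi, \textit{Open Algebraic Surfaces}, CRM Monograph Series
\textbf{12}, Amer. Math. Soc., 2001.

\bibitem[MT]{MT}
M. Miyanishi and S. Tsunoda, \textit{Logarithmic del Pezzo surfaces of rank one
with non-contractible boundaries}, Japan. J. Math. \textbf{10} (1984), 271--319.

\bibitem[N]{N}
M. Nagata, \textit{Lectures on the Fourteenth Problem of Hilbert},
Tata Institute, Bombay, 1965.

\bibitem[R]{R}
R. Resco, \textit{Transcendental division algebras and simple Noetherian rings},
Israel J. Math. \textbf{32} (1979), 236--256.

\bibitem[SS]{SS}
S. P. Smith and J. T. Stafford, \textit{Differential operators on an affine
curve}, Proc. London Math. Soc. (3) \textbf{56} (1988), 229--259.

\bibitem[St1]{St1}
J. T. Stafford, \textit{Stably free, projective right ideals},
Compositio Math. \textbf{54} (1985), 63--78.

\bibitem[St2]{St2}
J. T. Stafford, \textit{Endomorphisms of right ideals of the Weyl algebra},
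Trans. Amer. Math. Soc. \textbf{299} (1987), 623--639.

\bibitem[Ti]{Ti}
A. Tikaradze, \textit{On the isomorphism problem for the rings of differential
operators on smooth affine varieties}, arXiv:1811.00182.

\bibitem[Ts]{Ts}
Y. Tsuchimoto, \textit{Endomorphisms of Weyl algebra and $p$-curvatures},
Osaka J. Math. \textbf{42} (2005), 435--452.

\bibitem[V]{V}
M. Van den Bergh, \textit{Differential operators on semi-invariants for tori and
weighted projective spaces}, in Topics in Invariant Theory, Lecture Notes in
Math. \textbf{1478}, Springer, 1991, pp.\ 255--272.

\bibitem[W]{W}
J. Winkelmann, \textit{Invariant rings and quasiaffine quotients},
Math. Z. \textbf{244} (2003), 163--174.

\bibitem[Z]{Z}
O. Zariski, \textit{Interpr\'etations alg\'ebrico-g\'eom\'etriques du
quatorzi\`eme probl\`eme de Hilbert}, Bull. Sci. Math. \textbf{78} (1954),
155--168.

\end{thebibliography}
\end{document}
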